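\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\Ep}{\mathcal E_\varphi}
\newcommand{\Eph}{\hat{\mathcal E}_\varphi}
\newcommand{\Em}{\mathcal E^{(M)}}
\newcommand{\Ek}{\mathcal E^{(k)}}
\newcommand{\Era}{\mathcal E^{\rm ref}_a}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title{A small time formula for the main part of a Dirichlet form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmidt's theorem that the active main part of a Dirichlet form is the maximal Dirichlet form dominating it, and hence its maximal Silverstein extension in the absence of killing. We show that the main part is the small time limit of the jump parts of the approximating forms. The limit is controlled by an inequality between the times $t$ and $2t$, which comes from completing a square. Maximality and domination can both be read off from this formula.
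\end{abstract}

\maketitle

\section{Introduction}

Reflected forms describe, for a symmetric Markov process, the passage from absorbing to reflecting boundary conditions. They go back to Silverstein \cite{Sil}. His constructions were completed by Chen \cite{Che} and carried over to quasi-regular forms by Kuwae \cite{Kuw}; see also \cite[Chapter~6]{CF}. Robinson \cite{Rob} studied related extremal forms in the local case.

Schmidt \cite{Sch}, building on his thesis \cite{Sch0}, removed all regularity assumptions. To a Dirichlet form $\cE$ on a $\sigma$-finite measure space he attaches a main part $\Em$, which is a supremum of truncated forms. His central result \cite[Theorem~3.19]{Sch} says that the restriction of $\Em$ to $L^2$ is the maximal Dirichlet form that dominates $\cE$, and that it is the maximal Silverstein extension if $\cE$ has no killing. The description of sandwiched semigroups in \cite{KLSSW} starts from this result. A probabilistic treatment of domination, under a quasi-regularity assumption, is given in \cite{LY}.

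The proof in \cite{Sch}, which is the only one we know in this generality, has several layers. The truncated forms are shown to be closable on $L^0$. This involves Lipschitz estimates in several variables and a theory of closed forms on spaces that are not locally convex. Domination is then obtained from the monotonicity of the killing part, a characterization of monotone forms, and a variant of Ouhabaz' criterion \cite{Ouh} for algebraic ideals.

The purpose of this note is to prove the theorem without any of these steps. If the semigroup of $\cE$ has a kernel $p_t$, our starting point reads
\begin{equation}\label{eq:intro}
\Em(f)=\lim_{t\to0}q_t(f),\qquad q_t(f)=\frac1{2t}\iint (f(x)-f(y))^2\,p_t(x,dy)\,m(dx),
\end{equation}
see Theorem~\ref{thm:formula}. No kernel is needed for the general version. Since a dominating form has a larger semigroup, \eqref{eq:intro} gives maximality at once. Domination follows from \eqref{eq:intro} by testing one resolvent against the other, see Theorem~\ref{thm:main}. The reason behind \eqref{eq:intro} is that the inequality $q_{2t}\le q_t$, familiar for conservative semigroups, survives the loss of mass and the insertion of an excessive weight. Apart from this we use only the spectral theorem and the Markov property.

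Several ingredients are not new. The splitting of the approximating forms into a jump part and a killing part is classical, see \cite[Section~1.4]{FOT}, and the use of an excessive weight is Doob's transform. Lemma~\ref{lem:compare} is a semigroup version of the comparison of coefficients in the proof of \cite[Lemma~3.4]{Sch}. The closest relative of \eqref{eq:intro} that we know is due to Burdzy and Chen \cite{BC}. They condition killed Brownian motion on survival during successive time steps of length $t$, which produces a Markov chain with energy $tq_t$, and they show that these chains converge to reflected Brownian motion. Their argument also compares energies over different numbers of steps, but it takes Silverstein's maximality theorem as an input. We have not found \eqref{eq:intro} for general Dirichlet forms in the literature.

Section~\ref{sec:prelim} fixes notation and introduces the forms $q_t$. Section~\ref{sec:main} contains the proofs of the formula and of the theorem. Appendix~\ref{app}, on which these proofs do not depend, recovers the properties of the main part on $L^0$. We do not revisit the results of \cite{Sch} on reflected forms with nonzero killing or on regular forms. No result of \cite{Sch} is used in our proofs.

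\section{Preliminaries}\label{sec:prelim}

Let $(X,\mathcal B,m)$ be a $\sigma$-finite measure space. All functions are real-valued, and we abbreviate $L^p=L^p(m)$. The space $L^0$ of measurable functions modulo null sets carries the metrizable topology of local convergence in measure. Thus $f_n\to f$ in $L^0$ exactly when every subsequence has a further subsequence tending to $f$ a.e. A {\em normal contraction} is a $1$-Lipschitz map $C:\R\to\R$ with $C(0)=0$. An example is the cut-off $f\mapsto f^{(N)}:=(f\wedge N)\vee(-N)$.

\subsection{Dirichlet forms and domination}

We regard a quadratic form $Q$ as a map into $[0,\infty]$ with domain $D(Q)=\{Q<\infty\}$. It is {\em closed} if it is lower semicontinuous and {\em Markovian} if $Q(C\circ f)\le Q(f)$ for all normal contractions $C$. A {\em Dirichlet form} is a densely defined closed Markovian quadratic form on $L^2$.

We fix a Dirichlet form $\cE$ with generator $L\ge0$, semigroup $P_t=e^{-tL}$ and resolvent $G_\alpha=(L+\alpha)^{-1}$. We need two standard facts, see \cite[Sections~1.3--1.5]{FOT}.
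\begin{itemize}
\item The bounded nonnegative forms $\cE^t(f,g):=t^{-1}\as{f,g-P_tg}$ satisfy $\cE^t(f)\nearrow\cE(f)$ as $t\searrow0$, for every $f\in L^2$.
\item The operators $P_t$ and $G_\alpha$ preserve positivity. The semigroup extends to nonnegative measurable functions, where it commutes with increasing limits and satisfies $P_t1\le1$ and $\int uP_tv\,dm=\int vP_tu\,dm$. In particular, $P_t$ acts linearly on $L^1+L^\infty$ and is a contraction on $L^1$ and on $L^\infty$.
\end{itemize}

Objects belonging to a second Dirichlet form $\tE$ are marked with a tilde. The form $\tE$ {\em dominates} $\cE$ if $|G_\alpha f|\le\tilde G_\alpha|f|$ for all $f\in L^2$ and $\alpha>0$. Because $P_t$ is the strong limit of $(\frac ntG_{n/t})^n$, this implies $P_tu\le\tilde P_tu$ for $u\ge0$. A {\em Silverstein extension} of $\cE$ is a Dirichlet form that extends and dominates $\cE$. The two other customary definitions are treated after Theorem~\ref{thm:main}.

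As in \cite{Sch}, forms are ordered so that larger forms have larger domains. Hence a member $Q$ of a class of forms is called {\em maximal} if every member $Q'$ satisfies $Q(f)\le Q'(f)$ for all $f$. All inequalities in this note are inequalities between values.

\subsection{The jump parts of the approximating forms}

A {\em weight} is a measurable function $w$ with $0\le w\le1$. For a weight $w$, $t>0$ and $f\in L^2\cup L^\infty$ we put
$$\Gamma^w_t(f):=P_t(wf^2)-2fP_t(wf)+f^2P_tw,\qquad q^w_t(f):=\frac1{2t}\int w\,\Gamma^w_t(f)\,dm,$$
and $q_t:=q_t^1$. If $P_t$ has a kernel, then $q_t^w$ is the double integral in \eqref{eq:intro} with the extra factor $w(x)w(y)$. The next lemma shows that $q_t^w(f)\in[0,\infty]$ is well defined in general.

\begin{lemma}[Comparison]\label{lem:compare}
Let $v\le w$ be weights, let $C$ be a normal contraction and let $\tE$ dominate $\cE$ (possibly $\tE=\cE$). For $f\in L^2\cup L^\infty$ we have
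$$0\le\Gamma_t^v(C\circ f)\le\tilde\Gamma_t^w(f),\quad\text{and hence}\quad q_t^v(C\circ f)\le\tilde q_t^{\,w}(f).$$
\end{lemma}

\begin{proof}
For each constant $c\in\R$, positivity and domination give
$$0\le P_t\big(v\,(C\circ f-C(c))^2\big)\le\tilde P_t\big(w\,(f-c)^2\big)\quad\text{a.e.}$$
Expand the squares and fix finite representatives of the resulting coefficients. At each point $x$ both expressions are then continuous in $c$. Off a single null set the inequalities hold for all rational $c$, and so for all real $c$. Now take $c=f(x)$.
\end{proof}

Suppose that
\begin{equation}\label{eq:int}
f\in L^2,\qquad\text{or}\qquad f\in L^\infty\text{ and }w\in L^2.
\end{equation}
Then all three terms of $w\,\Gamma_t^w(f)$ are integrable, and the symmetry of $P_t$ yields
\begin{equation}\label{eq:sym}
t\,q_t^w(f)=\int wf^2P_tw\,dm-\int wfP_t(wf)\,dm.
\end{equation}
We record two special cases:
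\begin{align}
q_t(f)&=\cE^t(f)-\frac1t\int(1-P_t1)f^2\,dm&&\text{for }f\in L^2,\label{eq:split}\\
q_t^w(f)&=\cE^t(wf)-\cE^t(wf^2,w)&&\text{for }f\in L^\infty,\ w\in L^2.\label{eq:trunc}
\end{align}
By \eqref{eq:split}, $q_t$ is a continuous quadratic form on $L^2$ with $q_t(f)\le\cE(f)$.

\section{The main part and its maximality}\label{sec:main}

In this section we first identify the main part with the limit of the forms $q_t$ and then deduce its maximality.

\subsection{The main part}

Let $\Phi$ be the set of weights in $D(\cE)$. For $\varphi\in\Phi$ and $f\in L^0$ set
$$\Eph(f):=\cE(\varphi f)-\cE(\varphi f^2,\varphi)$$
if $f\in L^\infty$ and $\varphi f,\varphi f^2\in D(\cE)$, and $\Eph(f):=\infty$ otherwise. Let $\Ep$ be the greatest lower semicontinuous minorant of $\Eph$ on $L^0$.

\begin{definition}[Main part, \cite{Sch}]
The {\em main part} of $\cE$ is the functional $\Em:=\sup_{\varphi\in\Phi}\Ep$ on $L^0$. Its restriction $\Em_a$ to $L^2$ is the {\em active main part}.
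\end{definition}

\begin{remark}
In \cite{Sch}, $\Ep$ is introduced as the closure of $\Eph$. This is the same functional. Indeed, the closure is a lower semicontinuous minorant, and each of its finite values is a limit of $\Eph(f_n)$ along some sequence $f_n\to f$, so no such minorant can exceed it. We shall not need closability, but a proof is included in Appendix~\ref{app}.
\end{remark}

Being a supremum of lower semicontinuous functionals, $\Em$ is lower semicontinuous on $L^0$. It can be computed as follows.

\begin{theorem}[Small time formula]\label{thm:formula}
For every $f\in L^2\cup L^\infty$,
$$\Em(f)=\lim_{t\to0}q_t(f)\quad\text{in }[0,\infty].$$
\end{theorem}

The proof rests on two lemmas. The first one contains the main idea.

\begin{lemma}[Doubling the time]\label{lem:double}
Let $f$ and $w$ satisfy \eqref{eq:int}. If $P_tw\le\lambda w$ for a constant $\lambda > 0$, then $q^w_{2t}(f)\le\lambda\,q^w_t(f)$.
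\end{lemma}

\begin{proof}
Put $a=P_tw$, $b=P_t(wf)$ and $c=P_t(wf^2)$. Then
$$ac-b^2=a(c-2fb+f^2a)-(b-fa)^2\le a\,\Gamma_t^w(f)\le\lambda w\,\Gamma^w_t(f).$$
The right-hand side has integral $2t\lambda\,q_t^w(f)$. By \eqref{eq:sym}, $P_{2t}=P_t^2$ and symmetry, the left-hand side has integral $2t\,q_{2t}^w(f)$.
\end{proof}

\begin{lemma}[Truncated forms as limits]\label{lem:limit}
For $\varphi\in\Phi$ and $f\in L^\infty$ we have $\Eph(f)=\lim_{t\to0}q_t^\varphi(f)$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
If $\varphi f,\varphi f^2\in D(\cE)$, let $t\to0$ in \eqref{eq:trunc}. Otherwise we have to show $q_t^\varphi(f)\to\infty$. By scaling we may assume $|f|\le\frac12$, and then it suffices to prove
\begin{equation}\label{eq:bound}
\max\{\cE^t(\varphi f),\cE^t(\varphi f^2)\}\le2q_t^\varphi(f)+\cE(\varphi)\qquad\text{whenever }|f|\le\tfrac12.
\end{equation}
Let $f_0=f$ and $f_{n+1}=f_n^2$. As $s\mapsto s^2\wedge\frac14$ is a normal contraction, Lemma~\ref{lem:compare} gives $q_t^\varphi(f_n)\le q_t^\varphi(f)$. The number $S:=\sup_{n\ge0}\cE^t(\varphi f_n)$ is at most $\|\varphi\|_2^2/t$. By \eqref{eq:trunc} and the Cauchy--Schwarz inequality,
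$$\cE^t(\varphi f_n)=q_t^\varphi(f_n)+\cE^t(\varphi f_{n+1},\varphi)\le q_t^\varphi(f)+\tfrac12S+\tfrac12\cE(\varphi).$$
Taking the supremum over $n$ gives $S\le2q_t^\varphi(f)+\cE(\varphi)$, which implies \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
{\em Upper bound.} For $\varphi\in\Phi$, Lemmas~\ref{lem:limit} and~\ref{lem:compare} show
$$\Ep(f^{(N)})\le\Eph(f^{(N)})=\lim_{t\to0}q_t^\varphi(f^{(N)})\le\liminf_{t\to0}q_t(f).$$
Let $N\to\infty$, use lower semicontinuity and take the supremum over $\varphi$. This gives $\Em(f)\le\liminf_{t\to0}q_t(f)$.

{\em Lower bound.} Choose a strictly positive $g\in L^2$ and let $h=G_1g=\int_0^\infty e^{-s}P_sg\,ds$. Then $h\in D(\cE)$ and $P_th\le e^th$. Moreover, $h>0$ a.e., because $0\le G_\alpha g\le h$ for $\alpha\ge1$ and $\alpha G_\alpha g\to g$ as $\alpha\to\infty$. So the functions $\varphi_n:=(nh)\wedge1\in\Phi$ increase to $1$ and satisfy $P_t\varphi_n\le e^t\varphi_n$ for all $t>0$.

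Let $u\in L^\infty$. By Lemma~\ref{lem:double}, the quantity $e^{-t}q_t^{\varphi_n}(u)$ does not decrease when $t$ is halved. By Lemma~\ref{lem:limit} it is therefore at most $\hat\cE_{\varphi_n}(u)$. In view of Lemma~\ref{lem:compare}, the functional
$$L^0\to[0,\infty),\qquad u\mapsto e^{-t}q_t^{\varphi_n}(u^{(N)})$$
is thus a minorant of $\hat\cE_{\varphi_n}$. It is continuous by \eqref{eq:trunc} and dominated convergence. Hence it is a minorant of $\cE_{\varphi_n}$, and so of $\Em$. As $n\to\infty$ we have $\varphi_n\Gamma_t^{\varphi_n}(u^{(N)})\nearrow\Gamma_t^1(u^{(N)})$ a.e., and monotone convergence gives
\begin{equation}\label{eq:lower}
e^{-t}q_t(u^{(N)})\le\Em(u)\qquad\text{for all }u\in L^0,\ N\in\N,\ t>0.
\end{equation}
For $f\in L^2\cup L^\infty$ we have $q_t(f^{(N)})\to q_t(f)$, since either $f^{(N)}\to f$ in $L^2$ or $f^{(N)}=f$ for large $N$. Thus $e^{-t}q_t(f)\le\Em(f)$, and $\limsup_{t\to0}q_t(f)\le\Em(f)$ follows.
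\end{proof}

\subsection{The killing part and the maximality theorem}

Theorem~\ref{thm:formula} and \eqref{eq:split} show that $D(\cE)\subseteq D(\Em)$ and
$$\cE(g)-\Em(g)=\lim_{t\to0}\frac1t\int(1-P_t1)g^2\,dm\ge0\qquad\text{for }g\in D(\cE).$$

\begin{definition}[Killing part and reflected form, \cite{Sch}]
The {\em killing part} of $\cE$ is given on $D(\Em)$ by
$$\Ek(f):=\sup\{\cE(g)-\Em(g)\mid g\in D(\cE),\ |g|\le|f|\},$$
and is infinite elsewhere. The {\em active reflected Dirichlet form} $\Era$ is the restriction of $\Em+\Ek$ to $L^2$. We write $\Ek=0$ if $\Ek$ vanishes on $D(\Em)$.
\end{definition}

We now come to Schmidt's theorem.

\begin{theorem}[Maximality]\label{thm:main}
For every Dirichlet form $\cE$, the active main part $\Em_a$ is a Dirichlet form, and it is maximal among the Dirichlet forms that dominate $\cE$. If $\Ek=0$, then $\Era$ equals $\Em_a$ and is the maximal Silverstein extension of $\cE$.
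\end{theorem}

\begin{proof}
Write $Q=\Em_a$. By Theorem~\ref{thm:formula}, $Q$ is the pointwise limit of the Markovian quadratic forms $q_t$, so it is a Markovian quadratic form. It is closed because $\Em$ is lower semicontinuous on $L^0$, and it is densely defined because $D(\cE)\subseteq D(Q)$.

{\em Maximality.} If $\tE$ dominates $\cE$ and $f\in L^2$, then Lemma~\ref{lem:compare} and \eqref{eq:split} give
$$q_t(f)\le\tilde q_t(f)\le\tE(f).$$
Letting $t\to0$ we find $Q(f)\le\tE(f)$.

{\em Domination.} Let $(R_\alpha)$ be the resolvent of $Q$ and let $f,g\in L^2$ be nonnegative. Then $u=R_\alpha f\in D(Q)$ and $v=G_\alpha g\in D(L)\subseteq D(Q)$ are nonnegative as well. Polarizing \eqref{eq:split} and dropping the term $t^{-1}\int(1-P_t1)uv\,dm\ge0$, we get
$$Q(u,v)=\lim_{t\to0}q_t(u,v)\le\lim_{t\to0}t^{-1}\as{u,v-P_tv}=\as{u,Lv}.$$
Consequently,
$$\as{G_\alpha f,g}=\as{f,v}=Q(u,v)+\alpha\as{u,v}\le\as{u,(L+\alpha)v}=\as{R_\alpha f,g}.$$
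So $G_\alpha f\le R_\alpha f$ for $f\ge0$, and $|G_\alpha f|\le G_\alpha|f|\le R_\alpha|f|$ for all $f\in L^2$.

{\em The case $\Ek=0$.} Here $\Era=Q$ by definition, and $0\le\cE(f)-Q(f)\le\Ek(f)=0$ for $f\in D(\cE)$. Hence $Q$ is a Silverstein extension. It is the maximal one, since every Silverstein extension dominates $\cE$.
\end{proof}

\begin{remark}
Silverstein extensions are also defined as extensions $\tE$ for which (a) $D(\cE)$ is an order ideal in $D(\tE)$, or (b) $D(\cE)\cap L^\infty$ is an algebraic ideal in $D(\tE)\cap L^\infty$. The three definitions agree by \cite{Ouh} and \cite[Lemma~2.2]{Sch}, but the theorem holds for each of them without this equivalence.

Indeed, (a) implies (b) because $D(\tE)\cap L^\infty$ is an algebra. The form $\Em_a$ has property (a): if $|f|\le|g|$, then \eqref{eq:split} gives $\cE^t(f)\le q_t(f)+\cE(g)$, whence $\cE(f)\le\Em_a(f)+\cE(g)$. Conversely, let $\tE$ be an extension with property (b) and let $f\in D(\tE)$ be bounded. For $\varphi\in\Phi$ we have $\varphi f,\varphi f^2\in D(\cE)$, so \eqref{eq:trunc} for $\tE$ shows $\Eph(f)=\lim_{t\to0}\tilde q_t^{\,\varphi}(f)\le\tE(f)$. Thus $\Em(f)\le\tE(f)$. This extends to unbounded $f$ by cutting off and lower semicontinuity.
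\end{remark}

\begin{remark}
The mere existence of a maximal dominating form requires even less. By Lemma~\ref{lem:double} with $w=1$ and $\lambda=1$, the continuous forms $q_{2^{-n}}$ increase on $L^2$. Their limit is therefore closed, and the proof of Theorem~\ref{thm:main} applies to it. Lemma~\ref{lem:limit} and Theorem~\ref{thm:formula} only serve to identify this limit with $\Em_a$.
\end{remark}

\appendix

\section{The main part as an energy form}\label{app}

For completeness we derive the closability statement of \cite[Theorem~3.1]{Sch} and the $L^0$-version of maximality in \cite[Theorem~3.6]{Sch}. The weak convergence argument below is taken from the proof of the former.

An {\em energy form} is a closed Markovian quadratic form on $L^0$. It is {\em recurrent} if it vanishes at $1$. The {\em extended form} of a Dirichlet form $\tE$ is given by $\tE_{\rm e}(f)=\lim_n\tE(f_n)$ if $f$ is the a.e.\ limit of an $\tE$-Cauchy sequence $(f_n)$, and by $\tE_{\rm e}(f)=\infty$ otherwise.

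\begin{proposition}
The functionals $\Ep$, $\varphi\in\Phi$, and $\Em$ are recurrent energy forms, and $\Ep=\Eph$ on $L^\infty$. If $\tE$ dominates $\cE$, then $\Em(f)\le\tE_{\rm e}(f)$ for all $f\in L^0$.
\end{proposition}

\begin{proof}
Suppose that $|f_n|\le\frac12$, that $f_n\to f$ in $L^0$ and that $\Eph(f_n)$ is bounded. By \eqref{eq:bound}, the sequences $(\varphi f_n)$ and $(\varphi f_n^2)$ are bounded in the Hilbert space $D(\cE)$. They converge in $L^2$, hence weakly in $D(\cE)$, to $\varphi f$ and $\varphi f^2$. Therefore $\Eph(f)\le\liminf_n\Eph(f_n)$. By scaling, $f\mapsto\Eph(f^{(N)})$ is lower semicontinuous on $L^0$ for every $N$. It is a minorant of $\Eph$ by Lemmas~\ref{lem:compare} and~\ref{lem:limit}, so $\Eph(f^{(N)})\le\Ep(f)$. In particular, $\Ep=\Eph$ on $L^\infty$.

Now let $E$ be $\Ep$ or $\Em$. On $L^\infty$ it is the limit of $q_t^\varphi$ or $q_t$, respectively, so there it is a Markovian quadratic form with $E(1)=0$. We also have $E(f^{(N)})\le E(f)$ for $f\in L^0$, by the first paragraph or by \eqref{eq:lower}. Applying lower semicontinuity to $C\circ f^{(N)}$, $\lambda f^{(N)}$ and $f^{(N)}\pm g^{(N)}$, we obtain for all $f,g\in L^0$, $\lambda\neq0$ and normal contractions $C$
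\begin{gather*}
E(C\circ f)\le E(f),\qquad E(\lambda f)\le\lambda^2E(f),\\
E(f+g)+E(f-g)\le2E(f)+2E(g).
\end{gather*}
The substitutions $(\lambda,f)\mapsto(1/\lambda,\lambda f)$ and $(f,g)\mapsto(\frac{f+g}2,\frac{f-g}2)$ reverse the last two inequalities. Hence $E$ is a recurrent energy form.

Finally, if $(f_n)$ is $\tE$-Cauchy and tends to $f$ a.e., then Theorem~\ref{thm:main} gives
\[\Em(f)\le\liminf_{n\to\infty}\Em(f_n)\le\lim_{n\to\infty}\tE(f_n)=\tE_{\rm e}(f).\qedhere\]
\end{proof}

\end{document}
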